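\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Or}{\mathcal O}
\newcommand{\ep}{\langle\epsilon\rangle}

\title{\bfseries Late-time tails of Carrollian correlators to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Carrollian correlator from $\mathscr I^-$ to $\mathscr I^+$ of a massless scalar in Schwarzschild spacetime. Long, Qu and Xiao obtained two orders of its late-time tail by expanding each partial wave and summing term by term. We prove that the full correlator, smeared in time but not in angle, equals the Laplace transform of a convergent series up to an exponentially small error. This gives the tail to all orders. The estimates remain uniform in the forward limit once time is measured from the Shapiro-delayed direct signal. A single Lambert function sums every tower of Coulomb logarithms, and each remaining logarithm comes from finitely many partial waves. We compute the angular distribution at order $\tau^{-4}$. It contains an isotropic logarithm, caused by the running of the $s$-wave dynamical Love number, which corrects the previously proposed next-to-leading resummation. The main step is a proof that the low-frequency expansion of the scattering amplitude converges in a domain independent of the multipole and of the angle.
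\end{abstract}

\tableofcontents

\section{Introduction}

A wave scattered by a black hole ends in a power-law tail \cite{Price}, which originates from a branch cut at zero frequency \cite{Leaver,Ching}. For individual modes the tail has been computed to high orders, including logarithms, in Schwarzschild \cite{CO} and Kerr \cite{CKNO} spacetimes. For sufficiently regular Cauchy data, Price's law has also been proved after summing over multipoles \cite{DSS,AAG,Hintz}.

Scattering amplitudes give a complementary description. The low-frequency expansion of each partial wave follows from the method of Mano, Suzuki and Takasugi \cite{MST,ST}. Apart from the Coulomb phase, its logarithms describe the running of tidal couplings \cite{ILPZ,CCIS,Solon}. For gravitons, the partial waves have recently been summed at every post-Minkowskian order \cite{CIW,BJM,Kerr}. Reference \cite{BJM} also gives a Regge representation at all real frequencies and studies the large-order growth of the coefficients. To our knowledge, the bounds uniform in multipole, angle and complex frequency that are needed to pass to the time domain have not been obtained.

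In Carrollian holography \cite{Donnay,Bagchi}, the time-domain amplitude is a correlator at null infinity. Long, Qu and Xiao \cite{LQX} defined this correlator in Schwarzschild spacetime. They found a tail $K_2(\gamma)/\tau^2$ at scattering angle $\gamma$, computed the $\tau^{-3}$ correction, and formally resummed two towers of logarithms. Their calculation keeps the branch cut, expands it at fixed $\ell$, and then sums over $\ell$. Every multipole contributes at leading order and the sum is divergent, so neither the interchange of limits nor the size of the discarded terms is controlled. The theorems on Price's law do not cover this situation, where the source is a point on the celestial sphere at $\mathscr I^-$.

In this work we prove the late-time expansion of the full correlator to all orders. The main results are the representation \eqref{main}, whose error is exponentially small, and the expansion \eqref{allorders}, which is uniform in the angle. The first three orders are given in \eqref{explicit}. The first two confirm \cite{LQX}. The third is new, and it shows that a term is missing from the next-to-leading resummation of \cite{LQX}. Besides textbook material we use two earlier results, both stated where they are needed: the high-energy resolvent estimate of \cite{Stucker} and the third-order phase shifts of \cite{ILPZ}.

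The paper is organized as follows. In section \ref{sec2} we define the correlator and state two analytic properties of the amplitude. In section \ref{sec3} we derive the tail and discuss its properties. Section \ref{sec4} contains our conclusions. The proofs of the analytic properties and the details of the fourth-order calculation are given in four appendices.

\section{Carrollian correlator at fixed angle}\label{sec2}

In this section we first recall the definitions and results of \cite{LQX}. We then rewrite the radial equation in a form suited to large $\ell$ and describe the amplitude at complex frequency.

\subsection{Correlator and scattering amplitude}

A scalar mode $e^{-i\omega t}r^{-1}u_\ell(r)Y_{\ell,m}$ satisfies
\begin{equation}
\frac{d^2u_\ell}{dr_*^2}+\left[\omega^2-\Big(1-\frac{2M}{r}\Big)\Big(\frac{\ell(\ell+1)}{r^2}+\frac{2M}{r^3}\Big)\right]u_\ell=0,\qquad r_*=r+2M\log\Big(\frac r{2M}-1\Big).\label{RW}
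\end{equation}
The solution that is ingoing at the horizon is proportional to $e^{-i\omega r_*}+\mathcal R_\ell e^{i\omega r_*}$ at infinity. With $S_\ell=(-1)^{\ell+1}\mathcal R_\ell$, the amplitude and the regularized correlator are
\begin{equation}
f(\omega,\gamma)=\frac1{2i\omega}\sum_{\ell=0}^\infty(2\ell+1)(S_\ell-1)P_\ell(\cos\gamma),\qquad
C(\tau,\gamma)=-\frac{i}{8\pi^2}\int_{-\infty}^\infty d\omega\,e^{-i\omega\tau}f(\omega,\gamma).\label{def}
\end{equation}
Here $\tau=u-v'$ is the retarded time on $\mathscr I^+$ minus the advanced time on $\mathscr I^-$. Negative frequencies follow from $f(-\bar\omega,\gamma)=\overline{f(\omega,\gamma)}$. Legendre series are understood as distributions on the sphere, restricted to $0<\gamma\le\pi$. This agrees with the Abel summation of \cite{LQX}, and $\ell$-independent terms in $S_\ell$ drop out. We write
\begin{equation}
\epsilon=2M\omega,\qquad \ep=1+|\epsilon|,\qquad \lambda=\ell+\tfrac12,\qquad s=\sin\frac\gamma2 .
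\end{equation}
The symbol $\lesssim$ denotes an inequality up to a constant independent of $\ell$, $\epsilon$, $\gamma$ and $\tau$.

The tail found in \cite{LQX} is
\begin{equation}
\frac{iM^2}{2\pi\tau^2}K_2+\frac{iM^3}{\pi\tau^3}\left[4K_2\Big(\frac32+L_\tau\Big)+2K_\chi\right]+\cdots,\qquad L_\tau=\log\frac{4M}\tau,\label{old}
\end{equation}
where
\begin{equation}
K_2=\frac1{s^2}+\frac{15-s^2}{16s},\qquad
K_\chi=\frac{2\log s-1}{s^2}+\frac{15-s^2}{8s}\Big(\log\frac{4s}{1+s}-\frac12\Big)+\frac{39+2s}8 .
\end{equation}
Such an expansion cannot be expected to hold pointwise, because rays that wind around the photon sphere bring singularities at arbitrarily late times \cite{LQX}. We therefore fix a smooth profile $\phi$ of compact support and study
\begin{equation}
(C*\phi)(\tau,\gamma)=-\frac{i}{8\pi^2}\int_{-\infty}^\infty d\omega\,e^{-i\omega\tau}\hat\phi(\omega)f(\omega,\gamma),\qquad \hat\phi(\omega)=\int d\tau\,e^{i\omega\tau}\phi(\tau).\label{smear}
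\end{equation}
There is no smearing in angle and no cutoff in $\ell$.

\subsection{Radial equation}

We introduce
\begin{equation}
r=M(1+\cosh\xi),\qquad \eta=e^{-\xi},\qquad y=\frac\epsilon4e^\xi,\qquad w=\sqrt{\sinh\xi}\;\frac{u_\ell}r .
\end{equation}
Thus $y$ is $\omega$ times the isotropic radius. With a prime denoting $\partial_\xi=y\partial_y$, equation \eqref{RW} becomes
\begin{equation}
w''=(\lambda^2-U)w,\qquad U=y^2\frac{(1+\eta)^6}{(1-\eta)^2}+\frac{\eta^2}{(1-\eta^2)^2},\qquad y\eta=\frac\epsilon4 .\label{ode}
\end{equation}
The angular momentum is now the spectral parameter, a device also used in \cite{DN}. The potential is holomorphic and $2\pi i$-periodic in $\re\xi>0$.

The ingoing solution is $w^{\rm in}\propto\xi^{1/2-2i\epsilon}(1+\Or(\xi^2))$. The Jost solutions are defined by
\begin{equation}
w^\pm\sim y^{-1/2}e^{\pm i(y+\epsilon\log2y)},\qquad y\to\infty,\quad|\arg y|\le\frac\pi2 .
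\end{equation}
At fixed $y$ they are holomorphic in $\lambda$ and in $|\epsilon|<4|y|$. Their Wronskian is $W[w^-,w^+]=2i$, where $W[g,h]=gh'-g'h$. Since $y+\epsilon\log2y=\omega r_*-\epsilon/2+\epsilon\log2\epsilon+o(1)$, we have
\begin{equation}
S_\ell=(2\epsilon)^{2i\epsilon}e^{-i\epsilon}\widehat S_\ell,\qquad \widehat S_\ell=(-1)^\ell\frac{W[w^{\rm in},w^-]}{W[w^{\rm in},w^+]} .\label{Shat}
\end{equation}

\subsection{Analytic properties of the amplitude}

The late-time analysis rests on two statements.

\paragraph{I. Convergence at low frequency.}
There exist $\epsilon_0\in(0,\frac18]$ and functions $\mathcal S_\ell(\epsilon,\zeta)$ and $\mathcal F(\epsilon,\zeta;\gamma)$, all holomorphic in the same domain $|\epsilon|,|\zeta|<\epsilon_0$, such that
\begin{equation}
\widehat S_\ell=\mathcal S_\ell(\epsilon,\epsilon^2\log\epsilon),\qquad
f=\frac M{s^2}(2\epsilon s)^{2i\epsilon}e^{-i\epsilon}\,\mathcal F(\epsilon,\epsilon^2\log\epsilon;\gamma)\label{low}
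\end{equation}
for $0<|\epsilon|<\epsilon_0$ and $|\arg\epsilon|\le\pi/2$. The function $\mathcal F$ is bounded uniformly in $0<\gamma\le\pi$. Its Taylor coefficients may be computed by expanding each partial wave and then summing over $\ell$. Moreover, $\partial_\zeta\mathcal S_\ell$ is divisible by $\epsilon^{2\ell+1}$.

\paragraph{II. Polynomial bound in a strip.}
There exist $a_0\in(0,\epsilon_0/2]$ and $N$ such that $f$ extends holomorphically to $\re\epsilon>0$, $|\im\epsilon|\le a_0$, and there
\begin{equation}
|f(\omega,\gamma)|\lesssim M\ep^N\,|s^{2i\epsilon-2}| .\label{strip}
\end{equation}

These statements are proved in appendices \ref{appB} and \ref{appC}, using the large-$\ell$ estimates of appendix \ref{appA}. In particular, \eqref{smear} is well defined.

\section{Late-time tails}\label{sec3}

In this section we reduce the correlator to a branch cut integral, expand this integral to all orders, and evaluate the first three terms.

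\subsection{Branch cut contribution}

We move the contour in \eqref{smear} down to $\im\epsilon=-a_0$, leaving a loop around the segment from $-ia_0$ to $0$. This is allowed because $f$ is bounded near the origin and $\hat\phi$ decays faster than any power in the strip. Define
\begin{equation}
\theta=\frac{\tau-4M\log s}{2M}.\label{theta}
\end{equation}
On the horizontal lines $|e^{-i\omega\tau}s^{2i\epsilon}|=e^{-a_0\theta}$, so \eqref{strip} bounds their contribution. On the two sides of the cut the values of $f$ are complex conjugate. Inserting \eqref{low} at $\epsilon=-ia$, we obtain our first main result:
\begin{equation}
\boxed{\;\big|C*\phi-C_{\rm BC}*\phi\big|\lesssim\frac{e^{-a_0\theta}}{s^2},\qquad
C_{\rm BC}=\frac i{8\pi}\int_0^{a_0}da\,e^{-a(\theta+1)}(2a)^{2a}D(a,\gamma).\;}\label{main}
\end{equation}
The constant depends only on $\phi$ and $M$, and the density is
\begin{equation}
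D=-\frac{\im\big(e^{-i\pi a}\mathcal F\big)}{\pi s^2}=s^{-2a}\sum_\ell(2\ell+1)d_\ell P_\ell(\cos\gamma),\qquad
d_\ell=-\frac{\im\big(e^{-i\pi a}\widehat S_\ell\big)}{\pi a}.\label{density}
\end{equation}
Here $\zeta=-a^2(\log a-i\pi/2)$. By statement I, $s^2D$ is a series in $a$ and $a^2\log a$ that converges absolutely for $a\le a_0$, uniformly in $\gamma$.

To locate the logarithms we use the standard discontinuity relation \cite{Leaver,CO,LQX}, which we rederive in our normalization. Put $y=e^{-i\pi/2}Y$. Let $g\sim Y^{-1/2}e^{-Y}(2Y)^{-a}$ be the solution recessive at $\arg Y=0$. Let $g_\pm\sim Y^{-1/2}e^{Y}(2Y)^{a}$ be the solutions recessive at $\arg Y=\pm\pi$. Then
\begin{equation}
g_+-g_-=2i\,\hat q(a,\lambda)\,g ,\label{stokes}
\end{equation}
and the Stokes multiplier $\hat q$ is entire in $a$ and $\lambda$. For real parameters the equation is real and $g_-=\bar g_+$. The ingoing solution is a multiple of a real function, and it is proportional to $g_++(-1)^{\ell+1}e^{i\pi a}\widehat S_\ell^{-1}g$. This combination has a real dominant term and is therefore real. Its imaginary part gives
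\begin{equation}
d_\ell=(-1)^\ell\,\frac{\hat q}{\pi a}\,|\widehat S_\ell|^2 .\label{dq}
\end{equation}
For integer $\ell$ we have $\hat q(0,\lambda)=0$, so $\hat q/a$ is a power series. By the last part of statement I, a term $a^n\log^ka$ with $k\ge1$ can then occur in $d_\ell$ only if
\begin{equation}
n\ge2\ell+2k+1 .\label{selection}
\end{equation}
The constant term is $d_\ell(0)=1$, as seen in \eqref{dl} below, and it drops out of the sum. Hence
\begin{equation}
D(a,\gamma)=\sum_{n\ge1}\ \sum_{0\le2k\le n-1}D_{n,k}(\gamma)\,a^n\log^ka .\label{Dseries}
\end{equation}

\subsection{Expansion to all orders}

The factor $(2a)^{2a}$ in \eqref{main} would produce one more logarithm at each order in $1/\theta$. It can be absorbed exactly into the time variable. For $\theta>1$, define $T>2$ by
\begin{equation}
T-2\log\frac T2=\theta+1,\qquad\text{that is,}\qquad T=-2\,W_{-1}\!\left(-s\,e^{-\frac\tau{4M}-\frac12}\right),\label{T}
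\end{equation}
where $W_{-1}$ is the lower real branch of the Lambert function. Then
\begin{equation}
C_{\rm BC}=\frac i{8\pi}\int_0^{a_0}da\,e^{-aT}(aT)^{2a}D(a,\gamma).\label{CT}
\end{equation}
We insert \eqref{Dseries}, expand $(aT)^{2a}$ in powers of $2a\log(aT)$, and use
\begin{equation}
\int_0^\infty da\,e^{-aT}a^{n+j}\log^ka\,\log^j(aT)=\partial_x^k\big[\Gamma^{(j)}(x)T^{-x}\big]_{x=n+j+1}.\label{moments}
\end{equation}
The truncation errors are easy to bound. The terms of \eqref{Dseries} with $n\ge N$ sum to $\Or(s^{-2}a^N|\log a|^N)$. The Taylor remainder of $(aT)^{2a}$ after $j$ terms is at most $|2a\log(aT)|^j(1+aT)$, since $2a\le1$. Extending the integrals to infinity costs an exponentially small term. Therefore, for every $N\ge2$,
\begin{equation}
\boxed{\;C_{\rm BC}=\frac i{8\pi}\sum_{n=2}^N\ \sum_{0\le2k\le n-2}K_{n,k}(\gamma)\frac{\log^k(T/2)}{T^n}+\Or\!\left(\frac{\log^NT}{s^2\,T^{N+1}}\right)\;}\label{allorders}
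\end{equation}
as $T\to\infty$, uniformly in $0<\gamma\le\pi$. This is our second main result. By \eqref{selection}, a coefficient $K_{n,k}$ with $k\ge1$ involves only the partial waves with
\begin{equation}
2\ell\le n-2k-2 .\label{finite}
\end{equation}
It is thus a polynomial in $\cos\gamma$ and $\log s$.

Convolution with $\phi$ multiplies $D$ by the entire function $\hat\phi(-ia/2M)$. By \eqref{main}, the full correlator $C*\phi$ therefore has an expansion of the same form. If $\int\phi=1$ and the moments of $\phi$ of orders $1,\dots,N-2$ vanish, then \eqref{allorders} holds for $C*\phi$ with unchanged coefficients.

\subsection{Angular distributions through fourth order}

By \eqref{dq}, the $T^{-4}$ term requires $\hat q$ through $a^4$ but $\widehat S_\ell$ only through $a^3$. Define
\begin{subequations}\label{data}
\begin{align}
\nu&=\ell-\frac1{2\ell+1}\left[m_\ell\,\epsilon^2+\Big(\rho_\ell+\frac1{\ell(\ell+1)}\Big)\epsilon^4\right],\\
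m_\ell&=\frac{15}8+\frac1{32(\lambda^2-1)},\qquad h_\ell=\frac1{8(\lambda^2-1)}+\frac1{\ell(\ell+1)},\\
\rho_\ell&=\frac1{8192}\left[\frac{6962}{\lambda^2}+\frac9{\lambda^2-4}+\frac{3317}{\lambda^2-1}+\frac{479}{(\lambda^2-1)^2}+\frac4{(\lambda^2-1)^3}\right].
\end{align}
\end{subequations}
For $\ell=0$ the two terms $1/\ell(\ell+1)$ are to be omitted. For generic $\ell$, $\nu$ is the renormalized angular momentum of \cite{MST}. In appendix \ref{appD} we show that
\begin{equation}
\hat q=\sin\pi(\nu+a)\,\frac{\Gamma(\nu+1+a)}{\Gamma(\nu+1-a)}\,e^{h_\ell a^3}\left[1+\delta_{\ell0}\Big(a^2+\frac{a^3}6\Big)\right]+\Or(a^5).\label{q4}
\end{equation}
The partial waves through third order are known; see eqs.~(24)--(26) of \cite{ILPZ}. In our notation, and up to $\Or(\epsilon^4\log\epsilon)$, they read
\begin{equation}
\widehat S_\ell=e^{i\pi(\ell-\nu)}\frac{\Gamma(\nu+1-i\epsilon)}{\Gamma(\nu+1+i\epsilon)}e^{ih_\ell\epsilon^3}
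\left\{1+\delta_{\ell0}\left[-2\epsilon^2(1+\pi\epsilon)+2i\epsilon^3\Big(\frac7{12}-\gamma_E-\log2\epsilon\Big)\right]\right\}.\label{S3}
\end{equation}
Appendix \ref{appD} checks this form by direct matching.

At $\epsilon=-ia$, the extra $s$-wave factors in \eqref{q4} and \eqref{S3} multiply $d_0$ by
\begin{equation}
1+5a^2+a^3\Big(4\log2a+4\gamma_E-\frac{13}6\Big).
\end{equation}
For the remaining factors we use $\psi'(\ell+1)=\pi^2/6-H_\ell^{(2)}$ and
\begin{equation}
B_\ell\equiv\frac{\ell!}{(1+2a)_\ell}=1-2aH_\ell+2a^2\big(H_\ell^2+H^{(2)}_\ell\big)+\Or(a^3),
\end{equation}
where $H_\ell$ and $H_\ell^{(2)}$ are harmonic numbers and $(x)_\ell$ is the Pochhammer symbol. Up to $\Or(a^4\log a)$, equation \eqref{dq} becomes
\begin{align}
\Gamma(1+a)^2(2\ell+1)d_\ell={}&(2\ell+1)\frac{(1-a)_\ell}{(1+a)_\ell}+a\Big(1-\frac{2\pi^2}3a^2\Big)m_\ell B_\ell
-a^3\left[\rho_\ell+\frac\lambda{4(\lambda^2-1)}+\frac2\ell\right]\nonumber\\
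&+\delta_{\ell0}\big[5a^2+a^3(7+4\gamma_E+4\log2a)\big],\label{dl}
\end{align}
with $2/\ell$ omitted for $\ell=0$. The sum over $\ell$ is carried out in appendix \ref{appD} and gives
\begin{equation}
\Gamma(1+a)^2D=aK_2+a^2E_2+a^3\big(E_3+4\gamma_E+4\log2a\big)+\Or(s^{-2}a^4\log a),\label{D3}
\end{equation}
where
\begin{subequations}\label{E}
\begin{align}
E_2={}&\frac{15-s^2}{8s}\log\frac4{1+s}+\frac{39+2s}8,\\
E_3={}&\frac{15-s^2}{16s}\left[2\log^2\frac4{1+s}+4\operatorname{Li}_2\Big(\frac{1-s}{1+s}\Big)-\pi^2\right]+\frac s2\Big(\log\frac4{1+s}-1\Big)\nonumber\\
&+\frac{15}2(1-\log s)+\frac74\log(1+s)-\sum_{\ell=0}^\infty\rho_\ell P_\ell(\cos\gamma).
\end{align}
\end{subequations}
The last series converges absolutely and uniformly in $\gamma$.

Finally, let $X=\log(aT)+\gamma_E$. Then $(aT)^{2a}\Gamma(1+a)^{-2}=1+2aX+a^2(2X^2-\pi^2/6)+\cdots$. With the weight $a^ne^{-aT}$, the mean of $X$ is $H_n$. For $n=3$ the mean of $X^2$ is $2+\pi^2/6$. We find
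\begin{equation}
\boxed{\;C_{\rm BC}=\frac i{8\pi}\left[\frac{K_2}{T^2}+\frac{6K_2+2E_2}{T^3}+\frac{K_{4,0}-24\log(T/2)}{T^4}\right]+\Or\!\left(\frac{\log T}{s^2T^5}\right),\;}\label{explicit}
\end{equation}
with
\begin{equation}
K_{4,0}=(24+\pi^2)K_2+22E_2+6E_3+44 .
\end{equation}

We now discuss several consequences.
\begin{enumerate}
\item \emph{The first two orders.} At fixed angle, \eqref{T} gives $T=\tau/2M-2L_\tau+1-2\log s+o(1)$. Also $K_\chi=E_2+(2\log s-1)K_2$. The first two terms of \eqref{explicit} therefore reproduce \eqref{old}, which is now established for the full smeared correlator.

\item \emph{Towers of logarithms.} In \cite{LQX} the terms $L_\tau^{n-k-2}/\tau^n$ are grouped into towers $C^{(k)}$. Each tower is $\tau^{-k-2}$ times a function of $z=4ML_\tau/\tau$. Solving \eqref{T} at fixed $z$ gives
\begin{equation}
T=\frac\tau{2M}(1-z)+1-2\log s+2\log(1-z)+\Or(\tau^{-1}).
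\end{equation}
The coefficient $K_{n,j}$ first enters the tower $k=n-j-2$. Since $2j\le n-2$, every tower is fixed by finitely many coefficients. The leading tower agrees with \cite{LQX}. The next one is
\begin{equation}
C^{(1)}=\frac{iM^3\big\{[6-4\log(1-z)]K_2+2K_\chi\big\}}{\pi\tau^3(1-z)^3}+\frac{12iM^3z}{\pi\tau^3(1-z)^4}.\label{NLL}
\end{equation}
Only the first term appears in \cite{LQX}, where this tower was stated to be determined by $K_2$ and $K_\chi$. The second term is isotropic and begins with $48iM^4L_\tau/(\pi\tau^4)$. It comes from $\epsilon^3\log\epsilon$ in \eqref{S3}, which is the running of the $s$-wave dynamical Love number \cite{ILPZ}.

\item \emph{Small angles.} The expansion \eqref{old} is not uniform, since $K_\chi/K_2\sim2\log s$ as $s\to0$. In \eqref{allorders} all the ratios $K_{n,k}/K_2$ are bounded, and the relative error depends only on $T$. The shift $4M\log s$ in \eqref{theta} is, up to a constant, the arrival time of the weakly deflected ray \cite{LQX}. The tail thus sets in a fixed time after the direct signal, however small the angle is.

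\item \emph{Early times.} The amplitude also has a cut in the upper half plane \cite{CGIW}, and statements I and II cover it. From \eqref{S3} and \eqref{D3}, $\mathcal F=1+c\,\epsilon+\Or(\epsilon^2\log\epsilon)$ with $\re c=\pi(s^2K_2-1)$. Moving the contour up instead of down replaces $D$ by $\im[e^{-i\pi a}(1+ica+\cdots)]/(\pi s^2)$. For $\int\phi=1$ and $\theta\to-\infty$, this gives
\begin{equation}
C*\phi=-\frac i{8\pi\theta^2}\left(\frac1{s^2}-\frac{15-s^2}{16s}\right)+\Or\!\left(\frac{\log|\theta|}{s^2|\theta|^3}\right).
\end{equation}
The Newtonian part of $K_2$ changes sign between early and late times, while the rest does not.
\end{enumerate}

\section{Conclusion and discussion}\label{sec4}

We have shown that the time-smeared Carrollian correlator from $\mathscr I^-$ to $\mathscr I^+$ equals a branch cut integral up to an exponentially small error. The density on the cut is a convergent series, and the resulting late-time expansion holds to all orders, uniformly in the angle. In the variable $T$ the Coulomb logarithms disappear. The first surviving logarithm occurs at order $T^{-4}$ and measures the running of a tidal coupling.

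Several questions remain open.
\begin{itemize}
\item \textbf{Size of the remainder.} Our proof gives no numerical value for $a_0$. We expect the best rate to be set by the least damped quasinormal frequencies.
\item \textbf{Horizon correlator.} We have not treated the correlator from $\mathscr I^-$ to $\mathcal H^+$. It requires an analogue of \eqref{strip} for the transmission amplitude.
\item \textbf{Spin and rotation.} The frequency-domain results of \cite{CIW,BJM,Kerr} should determine the corresponding gravitational tails. A proof would need estimates like ours, which in Kerr must also be uniform in the azimuthal number.
\end{itemize}

\appendix

\section{Large angular momentum}\label{appA}

In this appendix we estimate the Jost solutions under the centrifugal barrier and then bound the partial-wave sums.

\subsection{Jost solutions}

Let $|\im\epsilon|\le\frac12$. We claim that there are $\delta,c,\Lambda>0$ with the following property. For $|x_0-\frac12|\le\delta$ and real $\lambda\ge\Lambda\ep$, at the point $y=\lambda x_0$,
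\begin{equation}
|w^+|^{-2}\lesssim e^{-c\lambda},\qquad \re\frac{w^{+\prime}}{w^+}\le-\frac\lambda2 ,\label{barrier}
\end{equation}
and the function $\Sigma(\lambda)=e^{i\pi(\lambda-1/2)}\,w^-/w^+\big|_{y=\lambda x_0}$ satisfies
\begin{equation}
|\partial_\lambda^j\Sigma|\lesssim\ep^j\lambda^{2\im\epsilon-j},\qquad0\le j\le4 .\label{symbol}
\end{equation}

To prove this, allow $\lambda$ to be complex and set $y=\lambda x$, $\beta=\epsilon/\lambda$, $\psi=\sqrt y\,w$. Then $\eta=\beta/4x$ and
\begin{equation}
\psi_{xx}=(\lambda^2Q+Q_1)\psi,\qquad Q=\frac1{x^2}-\frac{(1+\eta)^6}{(1-\eta)^2},\qquad Q_1=-\frac1{x^2}\Big(\frac14+\frac{\eta^2}{(1-\eta^2)^2}\Big).
\end{equation}
Consider the rays $x\in x_0+e^{\pm i\pi/4}[0,\infty)$, with $\sqrt Q$ close to $\sqrt3$ at $x_0$. For $\beta=0$ and $x_0=\frac12$, $Q$ stays away from zero on them and $\mp\im Q\ge0$. Hence $|\arg(e^{\pm i\pi/4}\sqrt Q)|\le\pi/4$. By continuity, $\re(\lambda\int\sqrt Q\,dx)$ increases along both rays whenever $|\beta|$, $|x_0-\frac12|$ and $|\arg\lambda|$ are at most a small $\delta$.

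The error-control integrand $Q^{-1/4}(Q^{-1/4})_{xx}-Q_1Q^{-1/2}$ is uniformly $\Or(x^{-2})$. The Liouville--Green theorem \cite[ch.~6, Theorem 11.1]{Olver} then shows that the recessive solution on each ray is $Q^{-1/4}\exp(-\lambda\int\sqrt Q\,dx)$, with uniform relative error $\Or(1/\lambda)$ in the solution and its derivative. At infinity $\sqrt Q=\mp i(1+\beta/x+\Or(x^{-2}))$. Matching the normalization there gives
\begin{equation}
\psi^\pm(x_0)=e^{\mp i\pi/4}\lambda^{\pm i\epsilon}e^{\lambda\Phi_\pm}Q(x_0)^{-1/4}\big(1+\Or(\lambda^{-1})\big),
\end{equation}
where
\begin{equation}
\Phi_\pm=\lim_{x\to\infty}\Big[\int_{x_0}^x\sqrt Q\,dx\pm i(x+\beta\log2x)\Big].
\end{equation}
At $\beta=0$ and $x_0=\frac12$ we have $\Phi_\pm=\log(2+\sqrt3)-\frac{\sqrt3}2\pm\frac{i\pi}2$, whose real part is positive. Also $w^{+\prime}/w^+=-\lambda x_0\sqrt{Q(x_0)}+\Or(1)$, and $x_0\sqrt{Q(x_0)}$ is close to $\sqrt3/2$. This proves \eqref{barrier}.

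The difference $\Phi_--\Phi_+$ is independent of $x_0$, holomorphic in $\beta$, and imaginary for real $\beta$. We may therefore write it as $-i\pi+i\beta\varphi(\beta)$, with $\varphi$ holomorphic and real on the real axis. Thus
\begin{equation}
\Sigma=\lambda^{-2i\epsilon}e^{i\epsilon\varphi(\epsilon/\lambda)}\big(1+\Or(\lambda^{-1})\big).
\end{equation}
On the disc of radius $\delta\lambda_0/2\ep$ around a real point $\lambda_0\ge\Lambda\ep$, both $\arg\lambda$ and $\im(\epsilon/\lambda)$ are $\Or(1/\ep)$. Hence $|\Sigma|\lesssim\lambda_0^{2\im\epsilon}$ there, and Cauchy's inequality gives \eqref{symbol}.

Two identities connect $\Sigma$ to the scattering data. For any solution $w$ and at any point,
\begin{equation}
\frac{W[w,w^-]}{W[w,w^+]}=\frac{w^-}{w^+}-\frac{2i\,\mathcal G}{(w^+)^2},\qquad
\mathcal G=\frac{w\,w^+}{W[w,w^+]}=\Big(\frac{w^{+\prime}}{w^+}-\frac{w'}w\Big)^{-1},\label{green}
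\end{equation}
as one sees by expanding $w$ in $w^\pm$. Along a horizontal line in the $\xi$ plane,
\begin{equation}
\big(\re\bar ww'\big)'=|w'|^2+\re(\lambda^2-U)\,|w|^2\ge0\qquad\text{wherever }|U|\le\lambda^2 .\label{convex}
\end{equation}

\subsection{Partial-wave sums}

Suppose that $c_\ell=m(\lambda)+r_\ell$, where $|m^{(j)}(\lambda)|\le A\lambda^{k-j}$ for $j\le4$ and some $|k|\le1$, and $\sum\lambda|r_\ell|\le A$. Then
\begin{equation}
\Big|\sum_\ell(2\ell+1)c_\ell P_\ell(\cos\gamma)\Big|\lesssim A\,s^{-2-k}.\label{sumbound}
\end{equation}
We use the series reduction of \cite{YRW}. By the Legendre recurrence, multiplying the series by $1-\cos\gamma=2s^2$ replaces $c_\ell$ by
\begin{equation}
(\Delta c)_\ell=-\tfrac12(c_{\ell+1}-2c_\ell+c_{\ell-1})-\frac1{4\lambda}(c_{\ell+1}-c_{\ell-1}).
\end{equation}
Split $m$ with a smooth function of $s\lambda$ into parts supported in $\lambda\le8/s$ and $\lambda\ge4/s$. Since $|P_\ell|\le1$, the first part contributes $\Or(As^{-2-k})$ and $r_\ell$ contributes $\Or(A)$. Applied to the second part, $\Delta^2$ gives a sequence that is $\Or(A\lambda^{k-4})$ and vanishes for $\lambda<2/s$. Its contribution is therefore $\Or(As^{-4}s^{2-k})$. This proves \eqref{sumbound}. The same reduction represents the sum by the absolutely convergent series
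\begin{equation}
\sum_\ell(2\ell+1)c_\ell P_\ell=\frac1{4s^4}\sum_\ell(2\ell+1)(\Delta^2c)_\ell P_\ell .\label{reduced}
\end{equation}

\section{Low frequencies}\label{appB}

In this appendix we prove statement I. We bound the ingoing solution uniformly in $\ell$ and then read off its logarithms from the monodromy. Monodromy methods for black hole scattering were developed in \cite{CLMR}. Convergent expansions in powers and logarithms for other scattering problems can be found in \cite{MS}.

\subsection{Ingoing solution}

Let $|\epsilon|\le\frac18$ and define
\begin{equation}
\mathsf I(x)=\sqrt{2\pi x}\,I_{-2i\epsilon}(x),\qquad \mathsf K(x)=\sqrt{2x/\pi}\,K_{-2i\epsilon}(x),\qquad p=U-\frac{1/4+4\epsilon^2}{\xi^2}.
\end{equation}
In $|\arg x|\le\pi/4$ these Bessel functions obey $|\mathsf I|\lesssim e^{\re x}$ and $|\mathsf K|\lesssim e^{-\re x}$. The function $p$ is bounded near $\xi=0$ and is $\Or(|y|^2+|\xi|^{-2})$ for $\re\xi\ge1$, $|\im\xi|\le\pi$. We normalize $w=w^{\rm in}$ by the Volterra equation
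\begin{equation}
w(\xi)=\mathsf I(\lambda\xi)-\frac1{2\lambda}\int_0^\xi d\tilde\xi\,\big[\mathsf I(\lambda\xi)\mathsf K(\lambda\tilde\xi)-\mathsf K(\lambda\xi)\mathsf I(\lambda\tilde\xi)\big]p(\tilde\xi)w(\tilde\xi).
\end{equation}
At fixed $\xi$ this solution is holomorphic in $\epsilon$. At $\epsilon=0$ it is a nonzero multiple of $\sqrt{\sinh\xi}\,P_\ell(\cosh\xi)$.

The point $y=1$ is $\xi_1=\log(4/\epsilon)$. For $|\arg\epsilon|\le\pi$ we reach it along the real axis and then along a vertical segment. On this path $\int|p\,d\xi|$ is uniformly bounded and $\re\xi$ does not decrease. Gronwall's inequality gives
\begin{equation}
|w|\lesssim e^{\lambda\re\xi},\qquad
\mathbf v(\epsilon)\equiv\Big(\frac\epsilon4\Big)^\lambda\binom{w}{w'/\lambda}_{y=1}=\binom11+\Or(\lambda^{-1}),\label{vbound}
\end{equation}
uniformly in $\epsilon$ and $\ell$.

\subsection{Monodromy}

Let $\mathsf M(\epsilon)$ be the matrix of the map $w(\xi)\mapsto w(\xi+2\pi i)$ on solutions, in terms of the data $(w,w'/\lambda)$ at $y=1$. It is obtained by integrating around $|y|=1$, so it is holomorphic in $\epsilon$. Without $U$ the evolution along this circle is unitary. Hence $\|\mathsf M\|\le\exp(2\pi\max|U|/\lambda)\lesssim1$.

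At $\epsilon=0$ the solutions are $J_{\pm\lambda}(y)$, and $\mathsf M=-1$. The Schwarz lemma gives $\|\mathsf M+1\|\lesssim|\epsilon|$. On a disc independent of $\ell$ we may thus define the holomorphic traceless matrix
\begin{equation}
\mathsf N=\frac1{2\pi i}\log(-\mathsf M),\qquad\|\mathsf N\|\lesssim|\epsilon| .
\end{equation}
Continuing $\epsilon\to e^{-2\pi i}\epsilon$ sends $\xi_1\to\xi_1+2\pi i$ and $\mathbf v\to-\mathsf M\mathbf v$. Therefore $\mathbf h=e^{\mathsf N\log\epsilon}\mathbf v$ is single valued. It is uniformly bounded by \eqref{vbound}, so it is holomorphic at $\epsilon=0$. Moreover $\mathbf h(0)=\lim\mathbf v=(1,1)+\Or(1/\lambda)$.

We next identify $\mathbf h(0)$ at fixed $\ell$. As $\epsilon\to0^+$, $(\epsilon/4)^\lambda w^{\rm in}$ tends to the solution of Bessel's equation with data $\mathbf h(0)$. By \eqref{vbound} this solution is $\Or(y^\lambda)$ for $y\le1$, so it is a multiple of $J_\lambda(y)$. To see that the multiple is nonzero, use
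\begin{equation}
\big[e^{-\lambda\xi}(w+w'/\lambda)\big]'=-\lambda^{-1}e^{-\lambda\xi}Uw .
\end{equation}
Between a large fixed $\xi_*$ and a small fixed $y_*$, the bracket changes by $\Or(e^{-2\xi_*}+y_*^2)$. At $\xi_*$ it tends to its static value, which has a nonzero limit as $\xi_*\to\infty$. It therefore cannot tend to zero at $y_*$.

We now describe the same monodromy in terms of data at the fixed point $\xi=1$. There the equation depends holomorphically on $\epsilon^2$. The static solutions $\sqrt{\sinh\xi}\,P_\ell(\cosh\xi)$ and $\sqrt{\sinh\xi}\,Q_\ell(\cosh\xi)$ both change sign under $\xi\to\xi+2\pi i$. In this basis, then, $\mathsf N=\Or(\epsilon^2)$. Determinants and Wronskians do not depend on the base point, so for each $\ell$
\begin{equation}
\det\mathsf N=\Or(\epsilon^4),\qquad
\det(\mathbf h,\mathsf N\mathbf h)=\det(\mathbf v,\mathsf N\mathbf v)=\frac1\lambda\Big(\frac\epsilon4\Big)^{2\ell+1}W[w^{\rm in},\mathsf Nw^{\rm in}]=\Or(\epsilon^{2\ell+3}).\label{orders}
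\end{equation}
Return to the basis at $y=1$ and write $\mathsf N=\epsilon\mathsf N_1+\cdots$. By \eqref{orders}, $\mathsf N_1$ is nilpotent and has $\mathbf h(0)$ as an eigenvector. Hence $\mathsf N_1\mathbf h(0)=0$. It follows that
\begin{equation}
\mathsf N^2=\epsilon^4\varkappa(\epsilon)\,\mathbf 1,\qquad\mathsf N\mathbf h=\epsilon^2\mathbf k(\epsilon),
\end{equation}
with $\varkappa$ and $\mathbf k$ holomorphic. By the maximum principle both are bounded uniformly in $\ell$. Consequently
\begin{equation}
\mathbf v=e^{-\mathsf N\log\epsilon}\mathbf h=\mathbf V(\epsilon,\epsilon^2\log\epsilon),\qquad
\mathbf V(\epsilon,\zeta)=\cosh(\sqrt\varkappa\,\zeta)\,\mathbf h-\frac{\sinh(\sqrt\varkappa\,\zeta)}{\sqrt\varkappa}\,\mathbf k .
\end{equation}
The vector $\mathbf V$ is holomorphic in both variables and equals $(1,1)+\Or(\lambda^{-1}+|\epsilon|+|\zeta|)$.

\subsection{Summation}

Define $\mathcal S_\ell(\epsilon,\zeta)$ by \eqref{Shat}, with $w^{\rm in}$ replaced by the solution $w$ that has data $\mathbf V$ at $y=1$.

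For large $\lambda$ and small $|\epsilon|+|\zeta|$, we have $\re\bar ww'>0$ at $y=1$. By \eqref{convex} this persists up to $y=\lambda/2$. At that point \eqref{barrier} shows that $W[w,w^+]\ne0$ and $|\mathcal G|\le2/\lambda$. Equation \eqref{green} gives
\begin{equation}
\mathcal S_\ell(\epsilon,\zeta)=\Sigma(\lambda)+\Or(e^{-c\lambda}).\label{SSigma}
\end{equation}
For the finitely many remaining $\ell$, the denominator at $\epsilon=\zeta=0$ is a nonzero multiple of $W[J_\lambda,H^{(1)}_\lambda]$. Hence all $\mathcal S_\ell$ are holomorphic in one domain $|\epsilon|,|\zeta|<\epsilon_0$.

The function $\mathcal S_\ell$ is a ratio of two linear forms in $\mathbf V$. Its $\zeta$-derivative is therefore proportional to $\det(\mathbf V,\partial_\zeta\mathbf V)=-\det(\mathbf h,\mathbf k)$, which is divisible by $\epsilon^{2\ell+1}$ according to \eqref{orders}. In particular $\mathcal S_\ell(0,\zeta)=\mathcal S_\ell(0,0)=1$, the flat-space value.

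Let $Z=\sum(2\ell+1)\mathcal S_\ell P_\ell$. By \eqref{symbol} and \eqref{SSigma}, $\Delta^2\mathcal S_\ell=\Or(\lambda^{-3})$ uniformly. The series \eqref{reduced} thus converges uniformly, so $Z$ is holomorphic and can be expanded term by term. It vanishes at $\epsilon=0$, and \eqref{sumbound} gives $|Z|\lesssim|s^{2i\epsilon-2}|$. By the maximum principle,
\begin{equation}
\mathcal F=\frac{s^{2-2i\epsilon}Z}{i\epsilon}
\end{equation}
is holomorphic and bounded uniformly in $\gamma$. This proves statement I.

\section{Frequencies away from the origin}\label{appC}

In this appendix we prove statement II. By statement I it suffices to treat $\re\epsilon\ge\epsilon_0/2$. We take $a_0$ so small that $\arg\epsilon$ is small in this region.

Trapping at the photon sphere is handled by the following result of Stucker \cite{Stucker} (Theorems 1.1 and 1.4, with the semiclassical estimate of section 4 there), which builds on \cite{WZ,Dyatlov}. The outgoing resolvent of the scalar wave operator, cut off to a compact region, continues meromorphically across the positive real axis. There are $\omega_1,\sigma_1>0$ such that it has no poles in $\re\omega\ge\omega_1$, $|\im\omega|\le\sigma_1$, and its $L^2$ norm there is bounded by a power of $|\omega|$.

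In the sector $\ell$ the resolvent kernel is, up to smooth weights,
\begin{equation}
\mathcal G(\xi,\tilde\xi)=\frac{w^{\rm in}(\xi_<)\,w^+(\xi_>)}{W[w^{\rm in},w^+]} .
\end{equation}
Flux conservation excludes poles at real $\omega\neq0$. By compactness, the operator bound extends to all of $\re\epsilon\ge\epsilon_0/2$, $|\im\epsilon|\le a_0$ after decreasing $a_0$. On a compact interval of $\xi>0$, equation \eqref{ode} bounds the supremum of a solution by $\Or((\lambda+|\epsilon|)^2)$ times its $L^2$ norm, plus the contribution of the source. Applying this once in each argument of the kernel gives
\begin{equation}
|\mathcal G(\xi,\xi)|\lesssim(\lambda+|\epsilon|)^{N_1}\label{Gbound}
\end{equation}
at each fixed $\xi>0$. We distinguish two overlapping ranges of $\lambda$.

\paragraph{The range $\lambda\ge\Lambda\ep$.}
Choose $x_0=\frac12e^{i\arg\epsilon}$, so that $y=\lambda x_0$ is the real point $\xi_\lambda=\log(2\lambda/|\epsilon|)$. For large $\Lambda$ we have $|U|\le\lambda^2$ on $[1,\xi_\lambda]$. By \eqref{barrier} and \eqref{convex}, $|w^+|$ decreases on this interval. Hence $|w^+|^{-2}\lesssim e^{-c\lambda}$ throughout. We evaluate \eqref{green} at $\xi=1$ and integrate $(w^-/w^+)'=-2i/(w^+)^2$ up to $\xi_\lambda$. With \eqref{Gbound}, this gives
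\begin{equation}
\widehat S_\ell=\Sigma(\lambda)+\Or(e^{-c\lambda/2}).
\end{equation}

\paragraph{The range $\lambda\le2\Lambda\ep$.}
Here $\kappa=\lambda/\epsilon$ is bounded. With $x=y/\epsilon=e^\xi/4$, the equation for $\psi=\sqrt y\,w$ is
\begin{equation}
\psi_{xx}=\big(-\epsilon^2\widetilde Q+\Or(x^{-2})\big)\psi,\qquad\widetilde Q=\frac{(1+\eta)^6}{(1-\eta)^2}-\frac{\kappa^2}{x^2},\qquad\eta=\frac1{4x}.
\end{equation}
Fix a large real $x_1$. On the vertical rays from $x_1$, $\widetilde Q$ is close to $1$, and the Liouville--Green theorem applies with relative error $\Or(1/|\epsilon|x_1)$. Thus $|\psi^\pm(x_1)|$ is comparable to $|\epsilon^{\pm i\epsilon}e^{\pm i\epsilon\Theta(\kappa)}|$, where
\begin{equation}
\Theta(\kappa)=\lim_{x\to\infty}\Big[x+\log2x-\int_{x_1}^x\widetilde Q^{1/2}dx\Big].
\end{equation}
The function $\epsilon\,\Theta(\lambda/\epsilon)$ is real for real $\epsilon$ and has a bounded derivative in $\epsilon$. Its imaginary part is therefore bounded in the strip. So $|w^\pm(x_1)|$ is bounded above and below by powers of $\ep$. By \eqref{green} and \eqref{Gbound}, $|\widehat S_\ell|$ is bounded by a power of $\ep$.

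\medskip
We now let $m(\lambda)$ be $\Sigma$ multiplied by a smooth cutoff that rises from $0$ to $1$ between $\Lambda\ep$ and $2\Lambda\ep$. Then \eqref{sumbound} applies to $c_\ell=\widehat S_\ell$, with $k=2\im\epsilon$ and $A$ a power of $\ep$. The series \eqref{reduced} converges locally uniformly, which gives holomorphy. The factor $(2\epsilon)^{2i\epsilon}e^{-i\epsilon}$ is polynomially bounded in the strip. This proves \eqref{strip}.

\section{Fourth-order calculation}\label{appD}

In this appendix we derive \eqref{q4}, check \eqref{S3}, and evaluate the sums leading to \eqref{E}.

\subsection{Stokes multiplier}

At fixed $y$,
\begin{equation}
U=y^2+2\epsilon y+\frac{15\epsilon^2}8+\frac{9\epsilon^3}{8y}+\Big(\frac{\epsilon^2}{16}+\frac{129\epsilon^4}{256}\Big)\frac1{y^2}+\frac{\epsilon^4}{128y^4}+\Or(\epsilon^5).
\end{equation}
Take $2\lambda$ non-integer at first. We compare \eqref{ode} with the Coulomb equation $(\tilde y\partial_{\tilde y})^2\tilde w=(\mu^2-\tilde y^2-2\epsilon\tilde y)\tilde w$, where $\mu=\nu+\frac12$. Set
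\begin{equation}
\tilde y=ye^b,\qquad b=\frac{b_1}y+\frac{b_2}{y^2}+\frac{b_4}{y^4},\qquad w=(1+b')^{-1/2}\tilde w ,
\end{equation}
with $b_1=\Or(\epsilon^3)$, $b_2=\Or(\epsilon^2)$ and $b_4=\Or(\epsilon^4)$. The two equations agree if
\begin{equation}
\lambda^2-U=(1+b')^2\big(\mu^2-y^2e^{2b}-2\epsilon ye^b\big)-\frac{b'''}{2(1+b')}+\frac34\Big(\frac{b''}{1+b'}\Big)^2 .
\end{equation}
Through order $\epsilon^4$ this reduces to
\begin{align}
\lambda^2-\tfrac{15}8\epsilon^2&=\mu^2+2\epsilon b_1+2b_2,&
\tfrac98\epsilon^3&=2(\mu^2-\tfrac14)b_1-6\epsilon b_2,\nonumber\\
\tfrac1{16}\epsilon^2+\tfrac{129}{256}\epsilon^4&=4(\mu^2-1)b_2-6b_4-2b_2^2,&
\tfrac1{128}\epsilon^4&=8(\mu^2-4)b_4-4(\mu^2+5)b_2^2 .
\end{align}
Iterating, with $n=\lambda^2-1$, we find $2b_1=h_\ell\epsilon^3$ and
\begin{equation}
\mu^2=\lambda^2-m_\ell\epsilon^2-\epsilon^4\left[h_\ell+\frac{129}{512n}+\frac{m_\ell}{32n^2}+\frac{24n^2+5n+12}{8192\,n^3(n-3)}\right].
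\end{equation}
Taking the square root and using partial fractions gives \eqref{data}.

The two equations now differ by a term of order $\epsilon^5$ that is holomorphic at $y=\infty$. Recessive solutions depend holomorphically on such a term, so it changes $\hat q$ by $\Or(a^5)$. The regular Coulomb wave is proportional to
\begin{equation}
\tilde w^--e^{-i\pi\nu}\frac{\Gamma(\nu+1-i\epsilon)}{\Gamma(\nu+1+i\epsilon)}\,\tilde w^+ .\label{coulomb}
\end{equation}
The reality argument below \eqref{stokes} then gives the Coulomb multiplier $\sin\pi(\nu+a)\,\Gamma(\nu+1+a)/\Gamma(\nu+1-a)$. Since $\tilde y=y+b_1+\Or(1/y)$, the Jost solutions acquire factors $e^{\mp ib_1}$. These multiply $\hat q$ by $e^{-2ib_1}=e^{h_\ell a^3}$. This proves \eqref{q4} for generic $\ell$.

Each Taylor coefficient of $\hat q$ is entire in $\ell$, so we may pass to integer $\ell$ order by order. For $\ell\ge1$ the limit is regular. At $\ell=0$, the terms containing $1/\ell(\ell+1)$ contribute
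\begin{equation}
\lim_{\ell\to0}\frac\pi{\ell(\ell+1)}\left[a^3(\ell+a-2\gamma_Ea\ell)-\frac{a^4}{2\ell+1}\right]=\pi\big[a^3+(2-2\gamma_E)a^4\big].
\end{equation}
The other terms give $\pi a[1+(\frac{11}6-2\gamma_E)a+\cdots]$. The ratio is $a^2+a^3/6$, as stated in \eqref{q4}.

\subsection{Check of the third-order phase shifts}

For $\ell\ge1$, \eqref{S3} is the scattering coefficient of \eqref{coulomb} multiplied by $e^{2ib_1}$. An admixture of the irregular wave at order $\epsilon^{2\ell+1}$ is absent, because the static solution is $e^{\lambda\xi}$ times an even series in $\eta$.

For $\ell=0$, set $2M=1$, $R=u_0/r$ and $\varrho=-1/\log(1-1/r)$. Then
\begin{equation}
(\varrho R)_{\varrho\varrho}+\epsilon^2\Big(1+\frac2\varrho+\frac{11}{6\varrho^2}+\frac1{\varrho^3}+\cdots\Big)\varrho R=0 .
\end{equation}
Integrating from the horizon through second order in $\epsilon$ gives
\begin{align}
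\frac{\varrho^2R_\varrho}R&=-i\epsilon+\epsilon^2\Big(\frac{11}6-\frac{r^3}3-\frac{r^2}2-r-\log r\Big)\nonumber\\
&=-i\epsilon+\epsilon^2(1-\log\varrho)-\epsilon^2\Big(\frac{\varrho^3}3+\varrho^2+\frac{11\varrho}6\Big)+\Or(\epsilon^2/\varrho).
\end{align}
The polynomial is the value for the regular Coulomb wave. The other terms correspond to a phase shift $i\epsilon^2(1+\pi\epsilon)+\epsilon^3(\log\varrho-1)$, where $1+\pi\epsilon$ is the Sommerfeld factor. The $\varrho^{-3}$ potential adds
\begin{equation}
\epsilon^3\int_{\epsilon\varrho}^\infty\frac{\sin^2x}{x^3}dx=\epsilon^3\Big(\frac32-\gamma_E-\log2\epsilon\varrho+o(1)\Big).
\end{equation}
The real part of the total is $\epsilon^3(\frac12-\gamma_E-\log2\epsilon)$. This agrees with \eqref{S3}, since $\frac12h_0+\frac7{12}=\frac12$.

\subsection{Angular sums}

We use the standard series
\begin{equation}
\sum_\ell(2\ell+1)\frac{(1-a)_\ell}{(1+a)_\ell}P_\ell=as^{2a-2},\qquad
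\sum_{\ell\ge1}\frac{P_\ell}\ell=-\log\big[s(1+s)\big],\qquad\sum_\ell\frac{P_\ell}{\ell+1}=\log\frac{1+s}s .
\end{equation}
It remains to compute
\begin{equation}
I_0=\sum_\ell B_\ell P_\ell,\qquad I_1=\sum_\ell\frac{B_\ell P_\ell}{\lambda^2-1}
\end{equation}
through order $a^2$. The beta integral for $B_\ell$ and the Legendre generating function give
\begin{equation}
I_0=2a\int_0^1\frac{x^{2a-1}dx}{\sqrt{x^2+4s^2(1-x)}}
=\frac as\Big(\frac{4s}{1+s}\Big)^{2a}\int_0^1\frac{t^{2a-1}dt}{[(1+t)(1-kt)]^{2a}},\qquad k=\frac{1-s}{1+s}.
\end{equation}
In the second step we substituted $x=4st/[(1+s)(1+t)(1-kt)]$. Expanding in $a$,
\begin{equation}
I_0=\frac1{2s}\Big(\frac{4s}{1+s}\Big)^{2a}\left[1+a^2\Big(4\operatorname{Li}_2(k)-\frac{\pi^2}3\Big)+\Or(a^3)\right].
\end{equation}
Next we multiply the series for $I_0$ by $1-\cos\gamma$ and use $\ell B_{\ell-1}=(\ell+2a)B_\ell$ for $\ell\ge1$. This gives
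\begin{equation}
2s^2I_0=-\frac{1+4a}2I_1-2a-4a^2\sum_\ell\Big(\frac1{\ell+1}-\frac{\lambda-1}{\lambda^2-1}\Big)P_\ell+\Or(a^3).
\end{equation}
At $a=0$ it yields $\sum P_\ell/(\lambda^2-1)=-2s$. Therefore, through order $a^2$,
\begin{equation}
\sum_\ell m_\ell B_\ell P_\ell=\frac18\Big(15-\frac{s^2}{1+4a}\Big)I_0-\frac a{8(1+4a)}-\frac{a^2}4\Big(\log\frac{1+s}s-2s-\sum_\ell\frac{\lambda P_\ell}{\lambda^2-1}\Big).
\end{equation}
The last series cancels against the term $\lambda/4(\lambda^2-1)$ in \eqref{dl}. Adding the remaining terms of \eqref{dl} and multiplying by $s^{-2a}$, we obtain \eqref{D3} and \eqref{E}.

\end{document}
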